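\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ein}{\boldsymbol{\hat{e}}_3}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Sharp compactness estimates for chiral skyrmions]{Sharp compactness estimates for static and dynamic chiral skyrmions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet energy of maps $\m:\R^2\to\St$, perturbed by $\eps$ times the sum of the helicity and a potential of power $2\le p\le4$. D\"oring and Melcher proved compactness of almost minimizers of degree $-1$ as $\eps\to0$ for $2<p<4$. For $p=4$ they showed that the current-driven Landau-Lifshitz-Gilbert equation preserves compactness on a bounded time interval. We obtain sharp forms of both statements. For every map of degree $-1$, the energy excess controls the squared $\dot H^1$ distance to the translates of a single axisymmetric skyrmion. The constant has the optimal order in $\eps$, uniformly in $2\le p\le4$. In the dynamic problem, compactness persists up to times $t_\eps$ if and only if $\eps e^{\gamma t_\eps}\to0$, for an explicit rate $\gamma$. We also determine all $\eps$ for which the minimal energy is finite.
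\end{abstract}

\maketitle

\section{Introduction and main results}

Chiral skyrmions are maps $\m:\R^2\to\St$ of nonzero degree that minimize, in their homotopy class, the energy of a planar magnet without inversion symmetry. In the model of D\"oring and Melcher \cite{DM} this energy is
\[
E_\eps(\m)=D(\m)+\eps\bigl(H(\m)+V(\m)\bigr),
\]
where $D(\m)=\frac12\int|\nabla\m|^2\,dx$ and, for an exponent $2\le p\le4$,
\[
H(\m)=\int(\m-\ein)\cdot\nabla\times\m\,dx,\qquad V(\m)=\frac1{2^p}\int|\m-\ein|^p\,dx.
\]
It is defined on $\mathcal M=\{\m\in H^1_{\rm loc}(\R^2;\St):D(\m)+V(\m)<\infty\}$. The degree is
\[
Q(\m)=\frac1{4\pi}\int\omega(\m)\,dx,\qquad\omega(\m)=\m\cdot(\del_1\m\times\del_2\m).
\]
The conformal limit $\eps\to0$ is governed by the harmonic map of degree $-1$
\[
\Phi(x)=\Bigl(\frac{2x^\perp}{1+|x|^2},\frac{|x|^2-1}{|x|^2+1}\Bigr).
\]

Extending \cite{Mel}, D\"oring and Melcher proved that $E_\eps$ has a minimizer of degree $-1$ for $0<\eps\ll1$. For $2<p<4$ they showed that maps whose energy is within $o(\eps)$ of the minimum converge, up to translations, to $\Phi(\cdot/(2p-4))$. Their argument gives no rate. They conjectured that a scale is also selected for $p\in\{2,4\}$, and asked whether minimizers are unique and axisymmetric.

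The last question has since been answered at both endpoints. For $p=4$ and $\eps<\frac12$ the minimizer is unique up to translations \cite{IMRS}. Uniqueness fails for $\eps=\frac12$ \cite{BRS}, and the infimum is $-\infty$ for $\eps>\frac12$ \cite{IS}. For $p=2$, Duan \cite{Duan} proved uniqueness and symmetry by a calibration, on an interval that extends beyond $\eps=\frac12$, and showed that the infimum is $-\infty$ for $\eps>8/\pi^2$. Calibrations of the same type were found by Di Fratta, Muratov, Simon and Slastikov \cite{DMSS} for easy-axis anisotropy, and by Li \cite{Li} for anisotropy together with an applied field. Our starting point is an adaptation of their method to all exponents.

\begin{theorem}[Existence and uniqueness]\label{thm:1}
Suppose $2\le p\le4$.
\begin{enumerate}
\item For $0<\eps<\frac12$ there is an axisymmetric $\M_\eps\in\mathcal M$ with $Q(\M_\eps)=-1$ and $E_\eps(\M_\eps)<4\pi$ such that
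\[
E_\eps(\m)\ge-Q(\m)\,E_\eps(\M_\eps)\quad\text{for all }\m\in\mathcal M.
\]
Equality holds only for $\m\equiv\ein$ and for the translates of $\M_\eps$.
\item The infimum of $E_\eps$ subject to $Q=-1$ is finite if and only if
\[
\eps\le\eps_c(p):=\frac2{\pi^2}\Bigl(\int_0^\pi\sin^{p/2}\tfrac\theta2\,d\theta\Bigr)^2.
\]
\end{enumerate}
\end{theorem}

The value $\eps_c$ is the classical threshold at which a $2\pi$ wall has zero tension, cf.\ \cite{BH}. We have $\eps_c(2)=8/\pi^2$ and $\eps_c(4)=\frac12$. We do not decide whether the infimum is attained for $\frac12<\eps\le\eps_c(p)$.

Our first main result replaces the compactness theorem of \cite{DM} by an inequality. Its natural constant is the gap
\[
\delta_\eps=4\pi-E_\eps(\M_\eps)>0
\]
between the skyrmion and a collapsed bubble. We write $\|\cdot\|$ for the norm of $L^2(\R^2)$.

\begin{theorem}[Sharp quantitative compactness]\label{thm:2}
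There are universal constants $c,\eps_0>0$ such that for all $2\le p\le4$, all $0<\eps\le\eps_0$ and all $\m\in\mathcal M$ with $Q(\m)=-1$
\begin{equation}\label{eq:main}
E_\eps(\m)-E_\eps(\M_\eps)\ge c\,\delta_\eps\inf_{z\in\R^2}\|\nabla\m-\nabla\M_\eps(\cdot-z)\|^2.
\end{equation}
For no such $p$ and $\eps$ does \eqref{eq:main} hold with $c>\frac1{16\pi}$. Moreover, for fixed $p$ there are scales $\rho_\eps$ such that, as $\eps\to0$, we have $\nabla[\M_\eps(\rho_\eps\,\cdot)]\to\nabla\Phi$ in $L^2(\R^2)$ and
\begin{equation}\label{eq:asymp}
\delta_\eps\sim4\pi\eps\rho_\eps,\qquad
\rho_\eps\sim\begin{cases}2(p-2)&\text{if }2<p\le4,\\4/|\ln\eps|&\text{if }p=2.\end{cases}
\end{equation}
\end{theorem}

In particular, maps with energy excess $o(\delta_\eps)$ converge to $\Phi$ after translation and rescaling by $\rho_\eps$. This includes the limit cases left open in \cite{DM}.

For $p=2$, a quadratic lower bound was known for fixed parameters and in a small neighborhood of the skyrmion \cite{LM,Li}. Logarithmic radii as in \eqref{eq:asymp} were obtained in \cite{GW} for axisymmetric minimizers and in \cite{BMS} for a model with anisotropy and stray field. The estimates in \cite{BMS} measure the distance to harmonic maps, which does not vanish with the energy excess. What is new in \eqref{eq:main} is that it holds on the whole homotopy class with the optimal dependence on $\eps$ and $p$. The calibration alone does not give this. It only controls the defect in a first order system, with a weight of order $\eps\rho_\eps^2$ in the core, whereas $\delta_\eps$ is of order $\eps\rho_\eps$. We select a scale in the tail where the weight is effective, and carry the information to the core with the rigidity estimate of \cite{BMS}.

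\medskip

Our second main result concerns skyrmions driven by a spin current, for $p=4$. In the frame moving with Thiele's velocity, the Landau-Lifshitz-Gilbert equation reads
\begin{equation}\label{eq:LLG}
(\del_t-\nu\del_z)\m=\m\times\bigl[\alpha(\del_t-\nu\del_z)\m-\bs h_\eps(\m)\bigr],
\end{equation}
see \cite{DM}. Here $\del_z\m=\frac12(\del_1\m-\m\times\del_2\m)$ and $\bs h_\eps=-\operatorname{grad}E_\eps$, while $\alpha>0$ is the damping and $\nu$ is proportional to the current. The minimizer $\M_\eps=\Phi(\cdot/4)$ has energy $4\pi-16\pi\eps$ and is a static solution of \eqref{eq:LLG}, that is, a traveling wave. Fix $0<c_0<16\pi$ and call $\m^0\in\mathcal M$ \emph{admissible} if
\[
\nabla\m^0\in H^2(\R^2),\qquad Q(\m^0)=-1,\qquad E_\eps(\m^0)\le4\pi-c_0\eps.
\]
By \cite[Theorem 3]{DM}, admissible data remain regular, and strong convergence as $\eps\to0$ is preserved, for $t<c_0/(256\pi\gamma)$, where
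\[
\gamma=\frac{(1+\alpha^2)\nu^2}{8\alpha}.
\]
We show that the true time scale is $\gamma^{-1}|\ln\eps|$.

\begin{theorem}[Sharp time scale]\label{thm:3}
Suppose $p=4$ and $\nu\ne0$. There are $K,C\ge1$, depending only on $\alpha,\nu,c_0$, such that the following holds for $0<\eps\ll1$ and $T_\eps=\gamma^{-1}\ln\frac1{K\eps}$.
\begin{enumerate}
\item For admissible data the solution of \eqref{eq:LLG} is regular on $[0,T_\eps]$, and
\[
\|\m(t)-\m^0\|_{H^1(\R^2)}^2\le C\eps e^{\gamma t}\quad\text{for }0\le t\le T_\eps.
\]
\item As $\eps\to0$, uniformly in $t\in[0,T_\eps]$,
\[
\sup_{\m^0\text{ admissible}}\bigl(D(\m(t))-4\pi\bigr)=(16\pi-c_0+o(1))\,\eps e^{\gamma t}.
\]
\item Let $t_\eps>0$. If $\eps e^{\gamma t_\eps}\to0$, then every admissible family with $\nabla\m^0_\eps\to\nabla\m_0$ in $L^2(\R^2)$ satisfies $\sup_{t\le t_\eps}\|\nabla\m_\eps(t)-\nabla\m_0\|\to0$. Otherwise this fails for some such family.
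\item The traveling wave is unstable for fixed $\eps$. More precisely, there is $d>0$ such that every neighborhood of $\M_\eps$ in $\mathcal M$ contains admissible data whose solution, while still regular, reaches $\inf_z\|\nabla\m(t)-\nabla\M_\eps(\cdot-z)\|\ge d$.
\end{enumerate}
\end{theorem}

The mechanism is the current-induced growth of spin waves, which is known in physics at the linear level \cite{FR}. The time $T_\eps$ is sharp for compactness. We do not claim that singularities form afterwards.

\subsection*{Outline of the paper}
Section \ref{sec:energy} contains the energy identity and the proof of Theorem \ref{thm:1}. Theorem \ref{thm:2} is proved in Section \ref{sec:compact}, where the main step is Proposition \ref{prop:core}. Section \ref{sec:dyn} treats the dynamic problem. The axisymmetric profile is constructed in the Appendix.

\subsection*{Notation and preliminaries}
We write $\m=(m,m_3)$ and $x^\perp=(-x_2,x_1)$. The metric of $\mathcal M$ is $\|\nabla(\m-\tilde\m)\|+\|m_3-\tilde m_3\|_{L^{p/2}}$. By \cite[Section 1 and Lemma 1]{DM}, smooth maps equal to $\ein$ outside a compact set are dense in $\mathcal M$, and
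\begin{gather}
H(\m)=2\int(m_3-1)\,\nabla\times m\,dx=-2\int m\cdot\nabla^\perp m_3\,dx,\label{eq:H}\\
E_\eps(\m)\ge(1-16\eps)D(\m)+\tfrac\eps2V(\m).\label{eq:coercive}
\end{gather}
By density, the degree formula
\begin{equation}\label{eq:degree}
\int g(\m)\,\omega(\m)\,dx=Q(\m)\int_{\St}g
\end{equation}
holds for continuous, and hence for bounded Borel, functions $g$. We also have
\begin{equation}\label{eq:dz}
2|\del_z\m|^2=\tfrac12|\nabla\m|^2+\omega(\m).
\end{equation}

We use the rigidity theorem of Bernand-Mantel, Muratov and Simon \cite[Theorem 2.4]{BMS}. If $D(\m)<\infty$ and $Q(\m)=-1$, there is a map $\Psi=\mathcal R\,\Phi((\cdot-z)/\ell)$ with $\mathcal R\in SO(3)$, $z\in\R^2$ and $\ell>0$ such that
\begin{equation}\label{eq:rigidity}
\|\nabla(\m-\Psi)\|^2\le C\bigl(D(\m)-4\pi\bigr),
\end{equation}
where $C$ is universal. For any $\Psi$ of this form, testing $-\Delta\Psi=|\nabla\Psi|^2\Psi$ with $\m-\Psi$ gives
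\begin{equation}\label{eq:expand}
\|\nabla(\m-\Psi)\|^2=2\bigl(D(\m)-4\pi\bigr)+\int|\nabla\Psi|^2|\m-\Psi|^2\,dx.
\end{equation}
Unless stated otherwise, constants implied by $\lesssim$ are universal.

\section{Energy bounds and proof of Theorem \ref{thm:1}}\label{sec:energy}

For a scale $\rho>0$ we have $E_\eps(\m(\cdot/\rho))=E(\m)$, where
\[
E=D+\kappa H+\mu V,\qquad\kappa=\eps\rho,\quad\mu=\eps\rho^2,\quad\kappa^2=\eps\mu.
\]
Away from the poles we write $\m=(\sin\theta\,n^\perp,\cos\theta)$ with $n=(\cos\phi,\sin\phi)$, and set
\[
w=\cot\tfrac\theta2,\qquad\sigma=\sin^2\tfrac\theta2=\frac1{1+w^2},\qquad U=\mu\sigma^{p/2},\qquad s=\sqrt{2U}.
\]
Then $\m=\Phi(wn)$, $\sin\theta=2w\sigma$ and $s_\theta=\frac p4ws$. With $\del_j\phi:=n^\perp\cdot\del_jn$, the matrix
\[
A=\begin{pmatrix}-n\cdot\nabla\theta&-n^\perp\cdot\nabla\theta\\ \sin\theta\;n\cdot\nabla\phi&\sin\theta\;n^\perp\cdot\nabla\phi\end{pmatrix}
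\]
satisfies $|A|=|\nabla\m|$ and $\det A=-\omega(\m)$. We put $A=0$ on $\{\m=\pm\ein\}$, where $\nabla\m=0$ almost everywhere. By \eqref{eq:H},
\[
E(\m)=\int\tfrac12|A|^2-2\kappa\sin^2\theta\,A_{11}+U\,dx.
\]

An axisymmetric map $\M$ has $n=x/|x|$ and $\theta=\theta(r)$ with $r=|x|$. Then $A=\diag(a,b)$, where $a=-\theta'$ and $b=\sin\theta/r$. The Euler-Lagrange equation is
\begin{equation}\label{eq:ODE}
\theta''+\frac{\theta'}r-\frac{\sin\theta\cos\theta}{r^2}+\frac{2\kappa\sin^2\theta}r-U_\theta=0.
\end{equation}
Since $bw=(1+\cos\theta)/r$ and $b/w=(1-\cos\theta)/r$, it can be written as
\begin{equation}\label{eq:system}
(a\pm b)'=-b\,w^{\pm1}(a\pm b)+4\kappa bw\sigma-ss_\theta.
\end{equation}

\begin{lemma}[Profile]\label{lem:profile}
Suppose $2\le p\le4$ and $\eps>0$. There is $\rho=\rho_\eps\in(0,8]$ for which \eqref{eq:ODE} has a solution with $\theta(0)=\pi$ and $\theta'(0)=-2$, such that $\M$ is a diffeomorphism onto $\St\setminus\{\ein\}$, belongs to $\mathcal M$, and has degree $-1$. It satisfies $a\to0$ as $r\to\infty$, and
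\begin{gather}
b\le a\le(1+\kappa w^2)\,b,\qquad\bigl(1-\tfrac12\kappa r^2\bigr)w\le r\le w,\label{eq:bounds}\\
\mu V(\M)=-\tfrac\kappa2H(\M)=2\pi\kappa\int_0^\pi r\sin^2\theta\,d\theta\le4\pi\kappa.\label{eq:virial}
\end{gather}
For $p=4$ we have $\rho=4$ and $\M=\Phi$.
\end{lemma}

The proof is given in the Appendix. We set $\M_\eps=\M(\cdot/\rho_\eps)$. As in \eqref{eq:virial}, we often regard $r$, $a$ and $b$ as functions of $\theta$. The next two lemmas extend the triangle inequalities and the identity of \cite{Duan} from $p=2$ to all $p$; see also \cite{DMSS,Li}.

\begin{lemma}[Triangle inequalities]\label{lem:triangle}
If $\eps<\frac12$, then $a-b<s<a+b$ for all $r\ge0$. If $\eps\le\frac1{32}$, then also $s^2\le a^2+b^2$.
\end{lemma}

For $|\lambda|\le1$ we consider the nonnegative quadratic form
\[
q_\lambda(F)=\tfrac12|F|^2-\lambda\det F=\tfrac{1-\lambda}2|F|^2+\lambda\,q_1(F),\qquad F\in\R^{2\times2}.
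\]
Note that $q_1(F+tI)=q_1(F)\le|F|^2$, and that $q_1(A)=2|\del_z\m|^2$ by \eqref{eq:dz}.

\begin{lemma}[Energy identity]\label{lem:identity}
Let $\kappa,\mu>0$. Suppose $a,b,\lambda$ are any continuous functions of $\theta\in(0,\pi)$ such that $|\lambda|\le1$ and, with $G=(\lambda a-b)\sin\theta$,
\begin{equation}\label{eq:cal}
a^2+b^2-2\lambda ab=s^2,\qquad G_\theta=a-\lambda b-2\kappa\sin^2\theta.
\end{equation}
Let $\bar\lambda=2\pi\int_0^\pi\lambda\sin\theta\,d\theta$. Then every $\m\in\mathcal M$ satisfies
\[
E(\m)+\bar\lambda\,Q(\m)=\int q_\lambda(B)\,dx,\qquad B=A-\diag(a,b).
\]
Here $a,b,\lambda$ are evaluated at the polar angle of $\m$, and $q_\lambda(B):=U$ on $\{\m=\pm\ein\}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:triangle}]
For $p=4$ we have $a=b=2\sigma$ and $s^2=32\eps\sigma^2$, so the claim is clear. Suppose $p<4$.

\medskip\noindent\textbf{Step 1} (The origin): From \eqref{eq:system} and $\sigma'=-aw\sigma$ we obtain
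\begin{equation}\label{eq:lyap}
\bigl(a^2+b^2-s^2+2\kappa^2\sigma^2\bigr)'=-\tfrac2r(a-b)^2-4aw(b-\kappa\sigma)^2\le0.
\end{equation}
The bracket tends to zero at infinity, so it is nonnegative. At $r=0$ we have $a=b$, $\sigma=1$ and $s^2=2\mu>4\kappa^2$. Hence $(a+b)^2\ge2s^2-4\kappa^2>s^2$ there.

\medskip\noindent\textbf{Step 2} (Propagation): The functions $P=a+b-s$ and $N=s-a+b$ are positive at $r=0$. By \eqref{eq:system},
\[
P'=(s_\theta-bw)P+bw\sigma k_+,\qquad N'=(s_\theta-b/w)N+bw\sigma k_-,
\]
where
\begin{equation}\label{eq:k}
k_+=4\kappa-\Bigl(1+\frac p4\Bigr)\frac s\sigma,\qquad k_-=\frac s{\sigma w^2}\Bigl(1-\frac p4w^2\Bigr)-4\kappa.
\end{equation}
The function $s/\sigma=\sqrt{2\mu}(1+w^2)^{1-p/4}$ increases with $w$, and $s/(\sigma w^2)$ decreases. As $w$ grows, each of $k_\pm$ is therefore first positive, possibly on an empty interval, and then negative. Hence, if $P$ or $N$ has a zero, it is negative for all large $r$.

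If $N<0$ for large $r$, then $(\ln|N|)'\ge-b/w=-2\sigma/r$, which is integrable at infinity. This contradicts $N\to0$. If $P<0$ for large $r$, then $a<s$, and so $s_\theta\ge-s'/s$. Together with $bw\le2/r$ this shows that $r^2s|P|$ is nondecreasing. Since $|P|\le s$, we get $s^2\ge c/r^2$ for some $c>0$. This contradicts $V(\M)<\infty$.

\medskip\noindent\textbf{Step 3} (Small $\eps$): If $\eps\le\frac1{32}$, then $a+b\ge s\ge\sqrt{2\mu}\,\sigma\ge8\kappa\sigma$. By \eqref{eq:lyap} and $2/r\ge bw$,
\[
(a^2+b^2-s^2)'\le-bw\bigl[(a+b)^2-8\kappa\sigma a\bigr]\le0.
\]
The last claim follows by integrating from infinity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
Away from the poles, \eqref{eq:cal} gives
\begin{align*}
q_\lambda(B)&=q_\lambda(A)-(a-\lambda b)A_{11}-(b-\lambda a)A_{22}+U\\
&=\tfrac12|A|^2-2\kappa\sin^2\theta\,A_{11}+U+\lambda\,\omega(\m)+\Div(Gn),
\end{align*}
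because $\Div(Gn)=-G_\theta A_{11}+GA_{22}/\sin\theta$. Since $|\lambda|\le1$, both $|a-\lambda b|$ and $|b-\lambda a|$ are at most $s$. Thus $|G|\le s\sin\theta$ and $|G_\theta|\le C(\kappa,\mu)s$. It follows that $Gn$, extended by zero at the poles, is a Lipschitz function of $\m$. The last expression for $q_\lambda(B)$ is then valid almost everywhere in $\R^2$. Moreover $Gn\in L^2$ and $\Div(Gn)\in L^1$, so a cut-off shows that $\int\Div(Gn)\,dx=0$. We conclude by \eqref{eq:degree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
\textbf{Step 1} (Proof of part (1)): Take $a,b$ from Lemma \ref{lem:profile} and set $\lambda=(a^2+b^2-s^2)/(2ab)$. Lemma \ref{lem:triangle} gives $|\lambda|<1$. We have $G=\frac r2(a^2-b^2-s^2)$, and \eqref{eq:system} yields
\[
-aG_\theta=G'=-\tfrac12(a^2-b^2+s^2)+2\kappa a\sin^2\theta.
\]
This is \eqref{eq:cal}. Choosing $\m=\M$ in Lemma \ref{lem:identity} shows that $E(\M)=\bar\lambda<4\pi$. Hence
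\begin{equation}\label{eq:excess}
E(\m)+Q(\m)E(\M)=\int q_\lambda(B)\,dx\ge0.
\end{equation}
Let $X=\M^{-1}\circ\m=r(\theta)n$, with $|X|=\infty$ on $\{\m=\ein\}$. In the frame $(n,n^\perp)$,
\begin{equation}\label{eq:BX}
B=\diag(a,b)\,(\nabla X-I).
\end{equation}
If the integral in \eqref{eq:excess} vanishes, then $\nabla X=I$ almost everywhere on $\{\m\ne\ein\}$. For $z\in\R^2$, the quantity $\min\{|X(x)-x+z|,1\}$ is a locally Lipschitz function of $(x,\m(x))$ and has zero gradient, so it is constant. If $\m\not\equiv\ein$, we choose $z$ in the essential range of $x-X(x)$. The constant is then zero, and $\m=\M(\cdot-z)$.

\medskip\noindent\textbf{Step 2} (The case $\eps\le\eps_c$): We now scale so that $\kappa=1$ and $\mu=1/\eps$. As $E$ increases with $\mu$, we may assume $\eps=\eps_c$, which means $\int_0^\pi s\,d\theta=\pi$. Set
\[
a=s,\qquad b=0,\qquad G=\int_0^\theta\bigl(s(t)-2\sin^2t\bigr)\,dt,\qquad\lambda=\frac G{s\sin\theta}.
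\]
Then \eqref{eq:cal} holds. The functions $s\sin\theta\pm G$ vanish at $0$ and $\pi$, and their derivatives are $-w\sigma\sin\theta\,k_\pm$ with $k_\pm$ from \eqref{eq:k}. As $\theta$ grows, they are first nondecreasing and then nonincreasing, so they are nonnegative. Thus $|\lambda|\le1$, and Lemma \ref{lem:identity} gives $E(\m)\ge-4\pi|Q(\m)|$.

\medskip\noindent\textbf{Step 3} (The case $\eps>\eps_c$): With the same scaling, choose $\beta>0$ so small that $\int_0^{2\pi}\max\{s,\beta\}\,d\theta<2\pi$. Let $\vartheta$ decrease from $2\pi$ to $0$ on a bounded interval according to $\vartheta'=-\max\{s(\vartheta),\beta\}$, and let it be constant elsewhere. Then
\[
\int\tfrac12\vartheta'^2+2\sin^2\vartheta\,\vartheta'+U(\vartheta)\,dt\le\int_0^{2\pi}\max\{s,\beta\}\,d\theta-2\pi<0.
\]
The axisymmetric map with $\theta=\vartheta(r-R)$ has degree zero and equals $\ein$ outside an annulus. Its energy tends to $-\infty$ as $R\to\infty$. It remains to insert a fixed map of degree $-1$ in the hole.
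\end{proof}

\section{Compactness and proof of Theorem \ref{thm:2}}\label{sec:compact}

In this section $\eps$ is small and we work at the scale $\rho=\rho_\eps$, so that $\kappa\le8\eps$ and $\mu\le64\eps$. We keep the notation of \eqref{eq:excess} and \eqref{eq:BX}, and set $L=\eps^{-1/8}$. By Lemma \ref{lem:triangle} we have $0\le\lambda<1$. The theorem follows from three statements.

\begin{lemma}[Size of the profile]\label{lem:size}
For all sufficiently small $\eps$, uniformly in $p$ and $R\ge1$,
\begin{equation}\label{eq:size}
|\nabla\M|\lesssim1,\qquad\int_{|x|>R}|\nabla\M|^2\,dx\lesssim\frac1R,\qquad\delta_\eps\le4\pi\kappa\lesssim\mu\int_1^Lr^{1-p}\,dr.
\end{equation}
For fixed $p$ and $\eps\to0$, we have $\nabla\M\to\nabla\Phi$ in $L^2(\R^2)$, and \eqref{eq:asymp} holds.
\end{lemma}

\begin{lemma}[Reduction to the core]\label{lem:tail}
For all sufficiently large $R_1$ and small $\eps$, uniformly in $p$, every $\m\in\mathcal M$ with $Q(\m)=-1$ satisfies
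\[
\|\nabla(\m-\M)\|^2\lesssim E(\m)-E(\M)+\|\m-\M\|_{L^2(B_{R_1})}^2.
\]
\end{lemma}

\begin{proposition}\label{prop:core}
For every sufficiently large $R_1$ there are $\eps_0,\tau_0,C>0$, depending only on $R_1$, with the following property. Suppose $\eps\le\eps_0$, $\m\in\mathcal M$, $Q(\m)=-1$ and
\[
E(\m)-E(\M)=\kappa\tau^2\quad\text{with }0<\tau\le\tau_0.
\]
Then $\|\m(\cdot+z)-\M\|_{L^2(B_{R_1})}\le C\tau$ for some $z\in\R^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Fix a large universal $R_1$ and define $\tau\ge0$ as in Proposition \ref{prop:core}. The Dirichlet norm is scale invariant and $\delta_\eps\le4\pi\kappa$. Hence \eqref{eq:main} follows from
\[
\inf_z\|\nabla\m-\nabla\M(\cdot-z)\|^2\lesssim\tau^2.
\]
For $\tau=0$ this is Theorem \ref{thm:1}. For $0<\tau\le\tau_0$ it follows from Proposition \ref{prop:core} and Lemma \ref{lem:tail}. For $\tau>\tau_0$ it follows from \eqref{eq:coercive}, which gives $D(\m)+D(\M)\lesssim1+\tau^2$.

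For optimality, take maps of degree $-1$ that equal $\ein$ outside a ball and have $D\to4\pi$. Shrink them so that the radii of the balls tend to zero. Then $H,V\to0$, so the left side of \eqref{eq:main} tends to $\delta_\eps$. The infimum on the right tends to $8\pi+2D(\M_\eps)\ge16\pi$. The remaining claims are contained in Lemma \ref{lem:size}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:size}]
Using $s\le2a$, $r\le w$ and $sw=\frac4ps_\theta$, we find for $R\ge1$
\begin{equation}\label{eq:stail}
\int_R^\infty s^2r\,dr\le2\int_0^{\theta(R)}sw\,d\theta=\tfrac8p\,s\big|_{r=R}\lesssim\frac{\sqrt\mu}R.
\end{equation}
By \eqref{eq:bounds} we have $b\lesssim(1+r^2)^{-1}$. Since $a\le b+s$, the first two bounds in \eqref{eq:size} follow. By \eqref{eq:bounds} we also have $\nabla\M\to\nabla\Phi$ locally uniformly, and therefore in $L^2(\R^2)$. Next, \eqref{eq:virial} gives
\[
\delta_\eps=4\pi-D(\M)+\mu V(\M)\le4\pi\kappa.
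\]

By \eqref{eq:bounds} and \eqref{eq:virial}, $\rho V(\M)\to4\pi$ uniformly in $p$. On the other hand, \eqref{eq:stail} with $R=\mu^{-1/2}$ yields
\begin{equation}\label{eq:V}
V(\M)\le2\pi\int_0^{\mu^{-1/2}}\frac{r\,dr}{(1+r^2)^{p/2}}+C.
\end{equation}
Thus $1/\rho\lesssim|\ln\mu|=|\ln\eps|+2\ln(1/\rho)$. This implies $\rho\gtrsim1/|\ln\eps|$, and so $\mu\ge\eps^2$. Inserting this in \eqref{eq:V} gives
\[
\frac\kappa\mu=\frac1\rho\lesssim\int_1^{L^8}r^{1-p}\,dr\le8\int_1^Lr^{1-p}\,dr.
\]

For fixed $p>2$, dominated convergence shows that $V(\M)\to2\pi/(p-2)$. For $p=2$ we combine \eqref{eq:V} with the bound $\sigma\ge(1-\kappa r^2)/(1+r^2)$ from \eqref{eq:bounds}, and obtain $V(\M)\sim\pi|\ln\eps|$. This proves the formula for $\rho_\eps$. Finally, \cite[Lemma 3]{DM} states that $\delta_\eps\ge8\pi(p-2)\eps$ for $p>2$, and that $\delta_\eps\ge(16\pi+o(1))\eps/|\ln\eps|$ for $p=2$. These bounds match $\delta_\eps\le4\pi\eps\rho_\eps$.
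\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
We expand the energy with the Lagrange multiplier, as in \cite{LM} for $p=2$. Let $\bs v=(v,v_3)=\m-\M$, $t=\frac12|\m-\ein|$ and $t_0=\frac12|\M-\ein|$. Then $v_3=2(t_0^2-t^2)$ and $|\bs v|\ge2|t-t_0|$. Equation \eqref{eq:ODE} means that
\[
-\Delta\M+2\kappa\nabla\times\M-\tfrac p4\mu t_0^{p-2}\ein=\Lambda\M
\]
for a scalar function $\Lambda$. We have $\M\cdot\nabla\times\M=b\cos\theta-a\le0$ and $M_3=1-2t_0^2$, and $2\mu t_0^p\le|\nabla\M|^2$ by Lemma \ref{lem:triangle}. Hence
\[
\Lambda\le2|\nabla\M|^2-\tfrac p4\mu t_0^{p-2}.
\]
We test the equation with $\bs v$. A cut-off justifies this, since $\bs v$ is bounded and $\nabla\M$ and $1-M_3$ belong to $L^2$. With $\M\cdot\bs v=-\frac12|\bs v|^2$ we obtain
\begin{align*}
E(\m)-E(\M)&=\int\tfrac12|\nabla\bs v|^2+2\kappa v_3\nabla\times v-\tfrac12\Lambda|\bs v|^2\,dx\\
&\qquad+\mu\int t^p-t_0^p-\tfrac p2t_0^{p-2}(t^2-t_0^2)\,dx\\
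&\ge\int\tfrac14|\nabla\bs v|^2-8\kappa^2v_3^2-|\nabla\M|^2|\bs v|^2\,dx\\
&\qquad+\mu\int t^p-t_0^p-pt_0^{p-1}(t-t_0)\,dx.
\end{align*}
The function $t^p-t^4/6$ is convex on $[0,1]$. Therefore the last integrand is at least $\frac16(t^2-t_0^2)^2=v_3^2/24$. For $\eps\le1/192$ it follows that
\[
E(\m)-E(\M)\ge\tfrac14\|\nabla\bs v\|^2-\int|\nabla\M|^2|\bs v|^2\,dx.
\]
Integration along rays shows that, for $r\ge2$, the mean of $|\bs v|^2$ over $\del B_r$ is at most $C(\|\bs v\|_{L^2(B_2)}^2+\|\nabla\bs v\|^2\ln r)$. As $|\nabla\M|$ is radial, \eqref{eq:size} gives
\[
\int|\nabla\M|^2|\bs v|^2\,dx\lesssim\|\bs v\|_{L^2(B_{R_1})}^2+\frac{\ln R_1}{R_1}\|\nabla\bs v\|^2.
\]
For large $R_1$ the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
In this proof implicit constants may depend on $R_1$. We choose $\eps_0$ and $\tau_0$ small after fixing $R_1$.

\medskip\noindent\textbf{Step 1}: \textit{Almost everywhere on $\{|X|\le L\}$,}
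\begin{equation}\label{eq:pointwise}
U\,|\nabla X-I|^2+\frac{q_1(\nabla X)}{(1+|X|^2)^2}\lesssim q_\lambda(B),\qquad U\gtrsim\frac\mu{(1+|X|)^p}.
\end{equation}
Indeed, for $r\le L$ the quantities $w/r$, $a/b$ and $\frac12(1+r^2)b$ tend to $1$ uniformly as $\eps\to0$, by \eqref{eq:bounds}. This gives the bound on $U$. Moreover $(a-b)^2\le9\kappa^2=9\eps\mu$, whereas $U\gtrsim\mu L^{-4}=\mu\sqrt\eps$. Thus $(a-b)^2\le U$, and
\[
\frac U{2ab}\le1-\lambda=\frac{2U-(a-b)^2}{2ab}\lesssim\mu L^2.
\]
In particular $\lambda\ge\frac12$. By \eqref{eq:BX} we get $q_\lambda(B)\gtrsim U|\nabla X-I|^2+q_1(B)$, as well as
\[
b^2q_1(\nabla X)\lesssim q_1(B)+(a-b)^2|\nabla X-I|^2.
\]
This proves \eqref{eq:pointwise}.

\medskip\noindent\textbf{Step 2} (Choice of a scale): Let $R$ run through the numbers $4^jR_1\le L/4$, $j\ge0$. By \eqref{eq:excess}, \eqref{eq:pointwise} and \eqref{eq:size},
\[
\mu\sum_RR^{-p}\int_{\{R<|X|<4R\}}|\nabla X-I|^2\,dx\lesssim\kappa\tau^2\lesssim\mu\tau^2\sum_RR^{2-p}.
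\]
Hence we can fix one such $R$ for which
\[
\|g\|\lesssim\tau R,\qquad g:=|\nabla X-I|\,\mathbf 1_{\{R<|X|<4R\}}.
\]

\medskip\noindent\textbf{Step 3} (Choice of a circle): Let $\Omega=\{2R<|X|<3R\}$. By \eqref{eq:degree},
\[
5\pi R^2=\int_\Omega\det\nabla X\,dx\le2|\Omega|+\|g\|^2,
\]
so $|\Omega|\ge R^2$. For almost all $x_0\in\Omega$ and $|h|<R/2$ we have
\[
\min\bigl\{|X(x_0+h)-X(x_0)-h|,\tfrac R2\bigr\}\le|h|\int_0^1g(x_0+th)\,dt.
\]
This holds because, along the segment, $R<|X|<4R$ as long as the deviation is less than $R/2$. The square of the right side has integral $\lesssim\tau^2R^6$ in $(x_0,h)$. We may therefore choose $x_0\in\Omega$ for which its integral in $h$ is $\lesssim\tau^2R^4$. After a translation of $\m$ we have $X(x_0)=x_0$.

Set $\psi=\min\{|X-x|,R/2\}\in H^1_{\rm loc}(\R^2)$. On the annulus $\{\frac32R<|x|<\frac72R\}$, which contains $B_{R/2}(x_0)$, we have $|\nabla\psi|\le g$. By Poincar\'e's inequality, the integral of $\psi^2$ over this annulus is $\lesssim\tau^2R^4$. Hence there is $R'\in(2R,3R)$ such that $\m$ is of class $H^1$ on $\Gamma=\del B_{R'}$ and
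\[
\int_\Gamma R^{-2}\psi^2+g^2\lesssim\tau^2R.
\]
It follows that $\sup_\Gamma\psi\lesssim\tau R$, and in particular $\psi\le R/4$ on $\Gamma$. So $u=(X-x)|_\Gamma$ satisfies
\begin{equation}\label{eq:circle}
\sup_\Gamma|u|\lesssim\tau R,\qquad\int_\Gamma|\nabla_\Gamma u|^2\lesssim\tau^2R.
\end{equation}

We also need to control the set $S=\{x\in B_{R'}:|X|>L\}$, on which $\psi=R/2$. Poincar\'e's inequality for $(\psi-R/4)_+\in H_0^1(B_{R'})$ gives
\[
|S|\lesssim\int_{B_{R'}}|\nabla\psi|^2\,dx\le\int_{\{|X|<4R\}}|\nabla X-I|^2\,dx.
\]
Since $U$ decreases with $|X|$ and $4R\le L$, Step 1 yields
\begin{equation}\label{eq:S}
\int_SU\,dx\lesssim\kappa\tau^2.
\end{equation}

\medskip\noindent\textbf{Step 4} (An almost conformal comparison map): Write $w=r\,y(r)$ along the profile. Let $T:\St\to\St$ be the map that keeps $n$ and replaces $w$ by $w/y(\min\{r,L\})$, where $r=r(\theta)$. Then $T\circ\M=\Phi$ on $B_L$, and $T$ is conformal and orientation preserving on the remaining cap. By Step 1, the Lipschitz constants of $T$ and $T^{-1}$ tend to $1$ as $\eps\to0$. Define
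\[
\tilde\m(x)=\begin{cases}T(\m(x))&\text{for }|x|\le R',\\ \Phi\bigl(x+(2-|x|/R')_+\,u(R'x/|x|)\bigr)&\text{for }|x|>R'.\end{cases}
\]
The traces on $\Gamma$ agree. We estimate $2|\del_z\tilde\m|^2$ in three regions.

On $B_{R'}\setminus S$ it equals $4q_1(\nabla X)/(1+|X|^2)^2$, which is $\lesssim q_\lambda(B)$ by \eqref{eq:pointwise}. On $S$ it is $\lesssim q_1(A)$, and $\lambda\ge0$ implies
\[
q_1(A)\le2q_\lambda(A)\le4q_\lambda(B)+4q_\lambda(\diag(a,b))=4q_\lambda(B)+4U.
\]
Outside $B_{R'}$ its integral is $\lesssim\tau^2R^{-2}$ by \eqref{eq:circle}. With \eqref{eq:S} and $\kappa R^2\le1$ we arrive at
\begin{equation}\label{eq:glued}
D(\tilde\m)+4\pi Q(\tilde\m)\lesssim\kappa\tau^2+\tau^2R^{-2}\lesssim\tau^2R^{-2}.
\end{equation}

Since $\tilde\m=\Phi$ outside $B_{6R}$, we have $D(\tilde\m)\gtrsim R^{-2}$. For small $\tau_0$, \eqref{eq:glued} then forces $Q(\tilde\m)<0$. On the other hand $D(\m)\le5\pi$ by \eqref{eq:coercive}. For small $\tau_0$ this gives $D(\tilde\m)\le6\pi+CR_1^{-2}$ with a universal $C$, which is less than $8\pi$ for large $R_1$. Hence $Q(\tilde\m)=-1$.

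\medskip\noindent\textbf{Step 5} (Conclusion): By \eqref{eq:rigidity} and \eqref{eq:glued} there is $\Psi=\mathcal R\,\Phi((\cdot-z)/\ell)$ with
\[
\|\nabla(\tilde\m-\Psi)\|\lesssim\tau/R.
\]
On the annulus $\{6R<|x|<7R\}$ we have $\tilde\m=\Phi$, and $|\nabla\Phi|$ is comparable to $R^{-2}$. By Chebyshev's inequality,
\begin{equation}\label{eq:Z}
|\nabla\Psi-\nabla\Phi|\lesssim\tau|\nabla\Phi|
\end{equation}
on a subset $Z$ that has at least half the measure of the annulus. Consequently
\[
\frac{2\sqrt2}{|\nabla\Psi|}-\frac{2\sqrt2}{|\nabla\Phi|}=\ell+\frac{|x-z|^2}\ell-1-|x|^2
\]
is $O(\tau R^2)$ on $Z$. The coefficients of a quadratic polynomial are controlled by its supremum on any subset of $B_7$ of measure at least $1$. Rescaling by $R$, we obtain
\[
|\ell-1|\lesssim\tau,\qquad|z|\lesssim\tau R.
\]
As $|\nabla^2\Phi|\lesssim|x|^{-3}$, it now follows from \eqref{eq:Z} that $|(\mathcal R-I)\nabla\Phi|\lesssim\tau|\nabla\Phi|$ on $Z$. The vectors $\del_1\Phi$ and $\del_2\Phi$ are orthogonal and of equal length, so $|\mathcal R-I|\lesssim\tau$.

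We conclude that $\|\nabla\tilde\m-\nabla\Phi(\cdot-z)\|\lesssim\tau$. Then \eqref{eq:expand}, applied to $\Phi(\cdot-z)$, gives
\[
\|\tilde\m-\Phi(\cdot-z)\|_{L^2(B_{R_1}(z))}\lesssim\tau.
\]
Since $|z|\le R$, the ball $B_{R_1}(z)$ lies in $B_{R'}$. There $\m=T^{-1}\circ\tilde\m$ and $\M(\cdot-z)=T^{-1}\circ\Phi(\cdot-z)$, and the claim follows.
\end{proof}

\section{The dynamic problem and proof of Theorem \ref{thm:3}}\label{sec:dyn}

Let $p=4$. We return to the original scale $\kappa=\mu=\eps$, and constants may now depend on $\alpha,\nu,c_0$. If $\bs g$ denotes the tangential part of
\[
\bs h_\eps(\m)=\Delta\m-\eps\bigl(2\nabla\times\m+\tfrac14|\m-\ein|^2(\m-\ein)\bigr),
\]
then \eqref{eq:LLG} is equivalent to
\begin{equation}\label{eq:LL}
\del_t\m=\nu\,\del_z\m+\frac{\alpha\bs g-\m\times\bs g}{1+\alpha^2}.
\end{equation}

\subsection*{Local well-posedness}
We use two facts from \cite[Section 4]{DM}. First, data $\m^0\in\mathcal M$ with $\nabla\m^0\in H^2$ have a unique regular solution on a maximal interval $[0,T^*)$. It is continuous in $\mathcal M$, and $\nabla\m\in L^\infty_tH^2_x\cap L^2_tH^3_x$ on compact subintervals. Second, small energy regularity holds: there is $d_0=d_0(\alpha,\nu)>0$ such that, for $\eps\le1$,
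\begin{equation}\label{eq:continue}
\sup_{x\in\R^2,\;t<T^*}\|\nabla\m(t)\|_{L^2(B_r(x))}<d_0\ \text{ for some }r>0\quad\text{implies}\quad T^*=\infty.
\end{equation}

\subsection*{Energy estimates}
At the present scale the profile has $a=b=\sigma/2$ and $\lambda=1-4\eps$. By \eqref{eq:excess}, the excess $\mathcal E=E_\eps(\m)-E_\eps(\M_\eps)$ of a map of degree $-1$ satisfies
\begin{equation}\label{eq:E4}
\mathcal E=2\eps\|B\|^2+(1-4\eps)\bigl(D(\m)-4\pi\bigr)\ge(1-2\eps)\bigl(D(\m)-4\pi\bigr).
\end{equation}
Along a regular solution, \eqref{eq:LL}, Young's inequality and \eqref{eq:dz} give
\begin{equation}\label{eq:dE}
\frac{d\mathcal E}{dt}=-\nu\int\bs g\cdot\del_z\m\,dx-\frac\alpha{1+\alpha^2}\|\bs g\|^2\le2\gamma\|\del_z\m\|^2=\gamma\bigl(D(\m)-4\pi\bigr).
\end{equation}
Therefore
\begin{equation}\label{eq:gronwall}
\mathcal E(t)\le\mathcal E(0)\,e^{\gamma t/(1-2\eps)}.
\end{equation}
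The energy may well exceed the threshold $4\pi$ on which the argument of \cite{DM} relies. We exclude concentration instead by comparison with a fixed harmonic map.

\begin{proposition}\label{prop:upper}
For admissible data and small $\eps$ there is a harmonic map $\Psi$ with $|\nabla\Psi|\le C$ such that, for $0\le t<\min\{T^*,\gamma^{-1}|\ln\eps|\}$,
\begin{gather}
D(\m(t))-4\pi\le(16\pi-c_0+o(1))\,\eps e^{\gamma t},\label{eq:upper1}\\
\|\m(t)-\m^0\|^2+\|\nabla(\m(t)-\Psi)\|^2\le C\eps e^{\gamma t}.\label{eq:upper2}
\end{gather}
\end{proposition}

\begin{proof}
We have $\mathcal E(0)\le(16\pi-c_0)\eps$, and $e^{\gamma t/(1-2\eps)}=(1+o(1))e^{\gamma t}$ on the given interval. Thus \eqref{eq:upper1} follows from \eqref{eq:E4} and \eqref{eq:gronwall}.

Keeping half of the dissipation in \eqref{eq:dE} yields $\int_0^t\|\bs g\|^2\le C\eps e^{\gamma t}$. By \eqref{eq:LL} the same bound holds for $\int_0^t\|\del_t\m\|^2$. We apply the Cauchy-Schwarz inequality on time intervals of unit length and sum a geometric series. This gives $\|\m(t)-\m^0\|^2\le C\eps e^{\gamma t}$.

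Choose $\Psi$ for $\m^0$ by \eqref{eq:rigidity}, so that $\|\nabla(\m^0-\Psi)\|^2\le C\eps$. At $t=0$ we have $\|B\|^2\le8\pi-c_0/2$ by \eqref{eq:E4}, and $|\nabla\m^0|\le|B|+1$. Hence, for every $r>0$,
\[
\Bigl(\frac{8\pi r^2}{r^2+\ell^2}\Bigr)^{1/2}=\|\nabla\Psi\|_{L^2(B_r(z))}\le\Bigl(8\pi-\frac{c_0}2\Bigr)^{1/2}+\sqrt\pi\,r+C\sqrt\eps.
\]
Taking $r=r(c_0)$ small, we see that $\ell$ is bounded below. Thus $|\nabla\Psi|\le C$. By \eqref{eq:expand} at time $0$ we have $\int|\nabla\Psi|^2|\m^0-\Psi|^2\,dx\le C\eps$, and so $\int|\nabla\Psi|^2|\m(t)-\Psi|^2\,dx\le C\eps e^{\gamma t}$. Now \eqref{eq:expand} at time $t$ gives \eqref{eq:upper2}.
\end{proof}

\subsection*{Growing spin waves}
The rate $\gamma$ is attained by wide wave packets.

\begin{proposition}\label{prop:lower}
Fix $0<\eps\le\frac1{32}$ and $\eta,T>0$. There are data $\m^0_R\in\mathcal M$ of degree $-1$ with $\nabla\m_R^0\in H^2$ such that, as $R\to\infty$, the excess $\mathcal E(0)$ tends to $\eta$, the distance from $\m_R^0$ to $\M_\eps$ in $\mathcal M$ tends to $\sqrt{2\eta}$, and
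\[
D(\m_R(t))-4\pi\ge\eta\,e^{\gamma t}-o(1)\quad\text{uniformly for }t\in[0,T]\cap[0,T^*_R).
\]
\end{proposition}

\begin{proof}
Write $u=m_1+im_2$. Fix $\chi\in C_c^\infty(\{1<|x|<2\})$ with $\|\chi\|=1$, and set
\[
\psi_R(x)=R^{-1}\chi(x/R)\,e^{ikx_2},\qquad k=\frac{(1+\alpha^2)\nu}{4\alpha}.
\]
We obtain $\m^0_R$ from $\M_\eps$ by adding $\sqrt{2\eta}\,\psi_R/k$ to $u$ on the annulus $\{R<|x|<2R\}$, and putting $m_3=\sqrt{1-|u|^2}$ there. On this annulus $u$ and $\nabla u$ are $O(R^{-1})$, while $1-m_3$, $\nabla m_3$ and $\nabla\M_\eps$ are $O(R^{-2})$. The claims about the data follow.

By \eqref{eq:gronwall} and \eqref{eq:coercive}, the norms $\|\nabla\m_R(t)\|$ and $\|\m_R(t)-\ein\|_{L^4}$ are bounded independently of $R$ for $t\le T$. In \eqref{eq:LL} we use $\m\times\Delta\m=\Div(\m\times\nabla\m)$ and $|\nabla m_3|\le|\m-\ein||\nabla\m|$. The in-plane part of the equation then becomes
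\[
\del_tu=\mathcal Lu+N_0+\Div N_1,\qquad\mathcal L=\frac\nu2(\del_1-i\del_2)+\frac{\alpha-i}{1+\alpha^2}\Delta,
\]
where
\[
|N_0|+|N_1|\le C\bigl(|\nabla\m|^2+|\m-\ein||\nabla\m|+|\m-\ein|^3\bigr).
\]
So $N_0$ and $N_1$ are bounded in $L^1+L^{4/3}$, whereas $\psi_R$ and its derivatives are $O(R^{-1/2})$ in $L^\infty\cap L^4$. Furthermore $\mathcal Le^{ikx_2}=\zeta e^{ikx_2}$ with $\operatorname{Re}\zeta=\gamma/2$, and hence $\|\mathcal L^*\psi_R-\bar\zeta\psi_R\|=O(R^{-1})$. It follows that
\[
I(t)=\int(\del_1u-i\del_2u)\,\overline{\psi_R}\,dx\quad\text{satisfies}\quad\frac{dI}{dt}=\zeta I+O(R^{-1/2}).
\]
Since $I(0)\to\sqrt{2\eta}$, we get $|I(t)|^2=2\eta e^{\gamma t}+o(1)$. The in-plane part of $2\del_z\m$ is $\del_1u-i\del_2u+O(|\m-\ein||\nabla\m|)$. Therefore $2\|\del_z\m\|\ge|I|-o(1)$, and the claim follows from $D(\m)-4\pi=2\|\del_z\m\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
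Suppose $T^*\le T_\eps$. Then \eqref{eq:upper2} gives
\[
\|\nabla\m(t)\|_{L^2(B_r(x))}\le Cr+CK^{-1/2}\quad\text{for all }x\in\R^2\text{ and }t<T^*,
\]
with $C$ independent of $K$. For large $K$ and small $r$ this contradicts \eqref{eq:continue}. Hence $T^*>T_\eps$, and part (1) follows from \eqref{eq:upper2}.

The upper bound in part (2) is \eqref{eq:upper1}. For the lower bound we apply Proposition \ref{prop:lower} with $T=T_\eps$ and $\eta=(1-\eps)(16\pi-c_0)\eps$. We take $R=R(\eps)$ so large that the data are admissible and all errors are at most $\eps^2$.

The first claim of part (3) follows from part (1). For the second, note that the data just constructed converge to $\Phi(\cdot/4)$. If $\eps e^{\gamma t_\eps}\not\to0$, their Dirichlet energy at time $\min\{t_\eps,T_\eps\}$ does not tend to $4\pi$.

For part (4) let $d=d_0/2$. A solution that stays within distance $d$ of the translates of $\M_\eps$ is global by \eqref{eq:continue}, and satisfies $D(\m(t))\le8\pi+d^2$. Given an arbitrarily small $\eta$, choose $T$ with $\eta e^{\gamma T}>8\pi+d^2$. By Proposition \ref{prop:lower}, the solutions $\m_R$ cannot stay within this distance when $R$ is large.
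\end{proof}

\appendix
\section{Construction of the profile}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
We use a shooting argument in $\rho$; compare \cite{Li} for shooting in the case $p=2$. With $w=r\,y(r)$, equation \eqref{eq:ODE} becomes
\begin{equation}\label{eq:y}
y''+\frac3ry'=\frac{y\,\bigl[4ry'(2y+ry')+h\bigr]}{2(1+w^2)},\qquad h=8\kappa y-\tfrac p2\mu(1+w^2)^{2-p/2},
\end{equation}
with $y(0)=1$ and $y'(0)=0$. The left side is the radial Laplacian in $\R^4$. The usual fixed point argument gives a smooth even solution, which depends continuously on $\rho$ in $C^2_{\rm loc}$. Let $[0,r_*)$ be the maximal interval on which $0<y<\infty$. Note that $a/b=rw'/w=1+ry'/y$ and $\M(x)=\Phi(y(|x|)x)$. For $p=4$ and $\rho=4$ the solution is $y\equiv1$, and all claims are immediate. Suppose $p<4$.

\medskip\noindent\textbf{Step 1} (A priori bounds): On an initial interval where $y'\ge0$ we have $r\le w$ and $b\le a$. By \eqref{eq:system},
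\begin{equation}\label{eq:J}
J:=r^2(a^2-b^2)=\int_{\theta(r)}^\pi\bigl(4\kappa r\sin^2\theta-2r^2U_\theta\bigr)\,d\theta\le2\kappa\bigl(1+\cos\theta(r)\bigr)^2.
\end{equation}
The right side equals $2\kappa r^2b^2w^2$, so $rw'/w=a/b\le\sqrt{1+2\kappa w^2}$. Integration gives $r\ge2w/(1+\sqrt{1+2\kappa w^2})$. Hence \eqref{eq:bounds} holds on this interval.

\medskip\noindent\textbf{Step 2} (Two open sets): Let $\mathcal A$ be the set of $\rho$ for which $y'<0$ somewhere. It is open, and it contains $(16/p,\infty)$, where $h(0)<0$.

If $\rho\notin\mathcal A$, then $y''(0)>0$ and $y'>0$ on $(0,r_*)$. Otherwise $y'=y''=0$ at some $r_0\ge0$, and so $h(r_0)=0$. Since $p<4$, we would have $h<0$ immediately to the right of $r_0$. Then \eqref{eq:y} would make $y'$ negative.

Let $\mathcal B=\{\rho\notin\mathcal A:r_*<\infty\}$. We extend $U$ evenly in $\theta$, so that $U_\theta$ is Lipschitz. For $\rho\in\mathcal B$ we have $\theta(r_*)=0$, and uniqueness for \eqref{eq:ODE} gives $a(r_*)>0=b(r_*)$. Thus $a>b$ on $(0,r_*]$ and $y''(0)>0$. By continuous dependence, $\mathcal B$ is open.

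\medskip\noindent\textbf{Step 3}: \textit{All sufficiently small $\rho$ belong to $\mathcal B$.} As $\rho\to0$ we have $\kappa\to0$ and $\mu|\ln\kappa|=o(\kappa)$. While $y'\ge0$ and $w\le1$, we have $h\ge8\kappa-4\mu>0$. So $y'$ stays positive until $w=1$, and $r\ge w/2$ up to that point. As long as $y'\ge0$, we also have
\[
\int_{\theta(r)}^\pi r^2U_\theta\,d\theta\le2\int_0^rU\,r\,dr\le\mu\ln(1+r^2).
\]
Hence \eqref{eq:J} gives $J\gtrsim\kappa$ for $w\ge1$ and $r\le1/\kappa$. In this range $y'$ cannot vanish, and $-r\theta'\gtrsim\sqrt\kappa$. If $r_*>1/\kappa$, then $\theta$ would drop by an amount $\gtrsim\sqrt\kappa$ on $[\frac1{2\kappa},\frac1\kappa]$. This is impossible, since $0<\theta\le2/r\le4\kappa$ there.

\medskip\noindent\textbf{Step 4} (Conclusion): By connectedness, some $\rho\in(0,16/p]$ lies neither in $\mathcal A$ nor in $\mathcal B$. For this $\rho$ we have $r_*=\infty$, and Step 1 applies on $[0,\infty)$. In particular $\theta$ decreases strictly to $0$. By \eqref{eq:J} the function $ra$ is bounded, so $a\to0$ and $D(\M)<\infty$. Since $J\ge0$, the integral $\int_0^\pi r^2U_\theta\,d\theta=\mu V(\M)/\pi$ is finite. Thus $J$ has a limit at infinity, which must be zero because $a$ is integrable. Together with $H(\M)=-4\pi\int_0^\pi r\sin^2\theta\,d\theta$ and $\int_0^\pi w\sin^2\theta\,d\theta=2$, this gives \eqref{eq:virial}.
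\end{proof}

\end{document}
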